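\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Large gaps between zeros of the zeta-function]{Large gaps between consecutive zeros of the Riemann zeta-function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bui's theorem that, on the Riemann Hypothesis, infinitely many gaps between zeros of the zeta-function exceed $2.9$ times the mean gap. The proof rests on the explicit formula and Mertens' estimate, and it ends with a cubic inequality that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Assume the Riemann Hypothesis (RH), and let $\tfrac12+i\gamma$ run over the nontrivial zeros of $\zeta(s)$. For $\gamma>0$ let $\gamma'$ be the next ordinate. The mean spacing at height $\gamma$ is asymptotic to $2\pi/\log\gamma$, so large gaps are measured by
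\begin{equation*}
\lambda:=\limsup_{\gamma\to\infty}\,(\gamma'-\gamma)\frac{\log\gamma}{2\pi}.
\end{equation*}
Conjecturally $\lambda$ is infinite. Our aim is a simple proof of the following result of Bui \cite{B}.

\begin{theorem}\label{main}
If RH holds, then $\lambda>2.9$.
\end{theorem}

Earlier bounds on RH include those of Mueller \cite{M}, Montgomery and Odlyzko \cite{MO}, Conrey, Ghosh and Gonek \cite{CGG}, Hall \cite{H}, Feng and Wu \cite{FW} and Bredberg \cite{Br}, the best of them being $2.766$. Bui's proof evaluates the mean square, over shifted zeros, of $\zeta(s)$ times a Dirichlet polynomial. It requires the large sieve argument of \cite{BHB}, a series of multiple divisor sums and a computer optimization. Two stronger results have since appeared. Bui and Milinovich \cite{BM} obtained $\lambda>3.18$ from Wirtinger's inequality and the twisted fourth moment of $\zeta(s)$, and Durkan and Pearce-Crump \cite{DPC} obtained $\lambda>3.638$.

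We follow the principle of Mueller and of Montgomery and Odlyzko: if a weighted mean of the number of zeros in $[t-\alpha,t+\alpha]$ is less than $1$, then one of these intervals is free of zeros. Classically the weight is the squared modulus of $\zeta$ or of a Dirichlet polynomial, and divisor coefficients were introduced in \cite{CGG}. Durkan and Pearce-Crump, whose work is the closest to ours, use instead a sum over reduced fractions $m/n$, with $m$ and $n$ up to about $\sqrt T$ and with symmetric coefficients. We use fractions in the same way, and this idea is due to them.

In \cite{DPC} the mean is found by contour integration of the boundary values of $\log\xi$, with estimates for off-diagonal terms and matrix norms. The coefficients depend on the sizes of $m$ and $n$ and on four sums over their prime factors, and the bound comes from a numerical comparison of two quadratic forms. We show that Theorem \ref{main} needs none of these steps. With the plain coefficients $d(mn)/\sqrt{mn}$, where $d$ is the divisor function, the problem reduces to two averages over the prime factors of $m$. A one-line recurrence gives both of them, so that no divisor sum has to be evaluated, not even the total mass of the weight.

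Fix $0<\vartheta<\tfrac12$, let $T$ be large and put $y=T^{\vartheta}$. Let $\mathcal Q$ be the set of fractions $q=m/n$ with $1\leq m,n\leq y$ and $mn$ square-free. In particular $(m,n)=1$. Define
\begin{equation*}
r(q)=\frac{d(mn)}{\sqrt{mn}}\qquad\textrm{and}\qquad S=\sum_{q\in\mathcal Q}r(q)^2,
\end{equation*}
with $r(q)=0$ for $q\notin\mathcal Q$. The average of a function $X(m,n)$ is
\begin{equation*}
\langle X\rangle=\frac1S\sum_{m/n\in\mathcal Q}r(m/n)^2X(m,n).
\end{equation*}
For a prime $p$ we write $u_p=\log p/\log y$. The theorem follows from the next two lemmas, whose proofs occupy Sections 3 and 4.

\begin{lemma}\label{zeros}
Assume RH, and suppose that $\lambda<c$ for some fixed real $c$. Then, as $T\to\infty$,
\begin{equation*}
1\leq c-\frac2\pi\bigg\langle\sum_{p|m}\sin(\pi c\vartheta u_p)\bigg\rangle+o(1).
\end{equation*}
\end{lemma}

\begin{lemma}\label{moments}
For each fixed integer $k\geq1$ we have, as $T\to\infty$,
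\begin{equation*}
\bigg\langle\sum_{p|m}u_p^k\bigg\rangle=\frac4k\binom{k+4}{4}^{-1}+o(1).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\lambda<c$. In Lemma \ref{zeros} we use $\sin x\geq x-x^3/6$, valid for all $x\geq0$. The limits in Lemma \ref{moments} for $k=1$ and $k=3$ are $4/5$ and $4/105$, so
\begin{equation*}
1\leq c-\frac2\pi\bigg(\frac45\,\pi c\vartheta-\frac{4}{105}\,\frac{(\pi c\vartheta)^3}{6}\bigg).
\end{equation*}
Letting $\vartheta\to\tfrac12$ gives
\begin{equation}\label{cubic}
1\leq\frac c5+\frac{\pi^2c^3}{630}.
\end{equation}
For $c=2.95$ we have $c/5=0.59$ and $\pi^2c^3/630<257/630<0.41$, so \eqref{cubic} fails. Hence $\lambda\geq2.95>2.9$.
\end{proof}

\begin{remark}
The same lemmas give $\lambda>3$. The Taylor polynomial of degree $7$ is also a lower bound for $\sin x$ on $x\geq0$. With $K=\pi c/2$ it replaces \eqref{cubic} by
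\begin{equation*}
1\leq c\bigg(\frac15+\frac{2K^2}{315}-\frac{K^4}{18900}+\frac{K^6}{2910600}\bigg).
\end{equation*}
The right hand side is less than $0.96$ at $c=3$, and so less than $1$ for some $c>3$. We do not recover the bounds of \cite{BM} or \cite{DPC}.
\end{remark}

\begin{remark}
The recurrence behind Lemma \ref{moments} comes from the identity $\sum_{p|m}\log p=\log m$ for square-free $m$. This device of Chebyshev is familiar from Wirsing's work \cite{W} on multiplicative functions. In the study of gaps it has been used to find limitations of the Montgomery--Odlyzko method (see \cite{GTT}), and to bound matrix norms in \cite{DPC}. Here it produces the main terms.
\end{remark}

\noindent\textbf{Notation.} We put
\begin{equation*}
L=\log T\qquad\textrm{and}\qquad v_m=\frac{\log(y/m)}{\log y}.
\end{equation*}
Implied constants may depend on $\vartheta$, $c$, the fixed exponents $j,k$ and the function $W$ below, but not on $T$.

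\section{Auxiliary lemmas}

We quote the Guinand--Weil explicit formula (see \cite[Theorem 5.12]{IK} or \cite[Theorem 12.13]{MV}). It is often stated for even functions only, but both sides vanish for odd ones.

\begin{lemma}\label{explicit}
Assume RH. Let $F(z)=\int_{\mathbb R}g(u)e^{izu}du$ with $g\in C_c^\infty(\mathbb R)$. Then
\begin{align*}
\sum_\gamma F(\gamma)&=F(\tfrac i2)+F(-\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}F(t)\Omega(t)dt\\
&\qquad-\frac1\pi\sum_{l\geq2}\frac{\Lambda(l)}{\sqrt l}\int_{\mathbb R}F(t)\cos(t\log l)dt,
\end{align*}
where $\gamma$ runs over the ordinates of both signs, with multiplicity, and
\begin{equation*}
\Omega(t)=\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\log\pi=\log(|t|+2)+O(1).
\end{equation*}
\end{lemma}

The next lemma is a form of Mertens' estimate $\sum_{p\leq x}(\log p)/p=\log x+O(1)$, $x\geq1$.

\begin{lemma}\label{mertens}
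Fix integers $j,k\geq0$. Uniformly for $m/n\in\mathcal Q$ we have
\begin{equation*}
\sum_{\substack{p\leq y/m\\p\nmid mn}}\frac{u_p^{j+1}(v_m-u_p)^k}{p}=\int_0^{v_m}u^j(v_m-u)^kdu+O\Big(\frac{\log L}{L}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Mertens' estimate says that $\sum_{p\leq y^u}u_p/p=u+O(L^{-1})$ for $0\leq u\leq1$. The integrand and its derivative are uniformly bounded on $[0,v_m]$, so partial summation gives the formula without the condition $p\nmid mn$. The primes dividing $mn$ contribute at most
\begin{equation*}
\sum_{p|mn}\frac{u_p}{p}\leq\sum_{p\leq L}\frac{u_p}{p}+\frac1L\sum_{p|mn}u_p\ll\frac{\log L}{L},
\end{equation*}
since $\sum_{p|mn}u_p\leq2$.
\end{proof}

We now construct the weight. Fix a real, even, smooth function $\psi$ with compact support in $(-\tfrac12,\tfrac12)$, scaled so that
\begin{equation*}
W(z)=\bigg(\int_{\mathbb R}\psi(u)e^{izu}du\bigg)^2
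\end{equation*}
satisfies $\int_{\mathbb R}W(t)dt=1$. Then $W\geq0$ on $\mathbb R$. As $W$ is the Fourier transform of $\psi*\psi$, we have
\begin{equation}\label{band}
\int_{\mathbb R}W(t)e^{itu}dt=0\qquad(|u|\geq1).
\end{equation}
Integration by parts gives $W(z)\ll_A(1+|z|)^{-A}$ for $|\operatorname{Im}z|\leq1$ and every $A>0$. With $U=2y^2$, put
\begin{equation*}
H(z)=\sum_{q\in\mathcal Q}r(q)q^{iz}\qquad\textrm{and}\qquad f(z)=\frac{H(z)^2}{SU}\,W\Big(\frac{z-T}{U}\Big).
\end{equation*}
Since $r(q)=r(1/q)$, the function $H$ is real on $\mathbb R$, and so $f\geq0$ there.

\begin{lemma}\label{weight}
\emph{(i)} For every integer $l\geq1$ we have
\begin{equation*}
\int_{\mathbb R}f(t)l^{it}dt=C(l):=\frac1S\sum_{q\in\mathcal Q}r(q)r(lq).
\end{equation*}
In particular $\int_{\mathbb R}f(t)dt=1$.

\emph{(ii)} If $|\operatorname{Im}z|\leq\tfrac12$ and $|z-T|\geq T/3$, then $f(z)\ll|z-T|^{-2}$.
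\end{lemma}

\begin{proof}
Expanding $H(t)^2=|H(t)|^2$, we find that the integral in (i) is
\begin{equation*}
\frac1S\sum_{q,q'\in\mathcal Q}r(q)r(q')\Big(\frac{lq}{q'}\Big)^{iT}\int_{\mathbb R}W(t)e^{itU\log(lq/q')}dt.
\end{equation*}
If $q=m/n$ and $q'=m'/n'$, then $lq/q'=lmn'/(m'n)$ has denominator at most $y^2$. Hence either $q'=lq$, or $|\log(lq/q')|\geq\log(1+y^{-2})\geq1/U$. In the second case the term vanishes by \eqref{band}. This proves (i).

In the region of (ii) we have $|q^{iz}|^2\leq y$, so $|H(z)|^2\leq Sy^3$ by Cauchy's inequality. Also $y^2\asymp U\ll|z-T|^{2\vartheta}$. Thus $f(z)\ll_A|z-T|^{\vartheta-A(1-2\vartheta)}$, and we take $A$ large.
\end{proof}

\section{Proof of Lemma \ref{zeros}}

Let $\alpha=\pi c/L$ and
\begin{equation*}
F(z)=\int_{-\alpha}^{\alpha}f(z+x)dx.
\end{equation*}
Since $\lambda<c$, for large $T$ every gap between consecutive ordinates that meets $[T/2,3T/2]$ has length at most $2\alpha$. The intervals $[\gamma-\alpha,\gamma+\alpha]$ therefore cover $[T/2,3T/2]$. As $f\geq0$, Lemma \ref{weight} gives
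\begin{equation}\label{cover}
\sum_\gamma F(\gamma)\geq\int_{T/2}^{3T/2}f(t)dt=1+O(T^{-1}).
\end{equation}

The function $f$ is a finite linear combination of functions $e^{i\omega z}W((z-T)/U)$ with $\omega$ real, so it is the Fourier transform of a function in $C_c^\infty(\mathbb R)$. Passing from $f$ to $F$ multiplies that function by $2\sin(\alpha u)/u$. Hence Lemma \ref{explicit} applies to $F$.

By Lemma \ref{weight}(ii) we have $F(\pm\tfrac i2)\ll T^{-2}$, and $F(t)\ll\alpha|t-T|^{-2}$ for $|t-T|\geq T/2$. For the remaining $t$ we have $\Omega(t)=L+O(1)$. Since $F\geq0$ on $\mathbb R$ and $\int_{\mathbb R}F(t)dt=2\alpha$, it follows that
\begin{equation*}
\frac1{2\pi}\int_{\mathbb R}F(t)\Omega(t)dt=\frac{\alpha L}{\pi}+O(\alpha)=c+O(L^{-1}).
\end{equation*}
By Lemma \ref{weight}(i) we have $\int_{\mathbb R}F(t)l^{it}dt=2C(l)\sin(\alpha\log l)/\log l$ for $l\geq2$. Therefore
\begin{equation}\label{mean}
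\sum_\gamma F(\gamma)=c-\frac2\pi\sum_{l\geq2}\frac{\Lambda(l)C(l)}{\sqrt l}\,\frac{\sin(\alpha\log l)}{\log l}+O(L^{-1}).
\end{equation}

It remains to find $C(l)$ at prime powers. The exponent of $p$ in a member of $\mathcal Q$ is $-1$, $0$ or $1$. Deleting $p$ from its numerator or denominator gives another member of $\mathcal Q$, and multiplies $r$ by $\sqrt p/2$.

If $q$ and $pq$ both lie in $\mathcal Q$, then exactly one of them, say $m/n$, has $p|mn$, and the other is obtained from it by deleting $p$. Each $m/n\in\mathcal Q$ with $p|mn$ arises from exactly one such pair. By the symmetry between $m$ and $n$,
\begin{equation*}
C(p)=\frac{\sqrt p}{2}\,\big\langle\mathbf 1_{p|mn}\big\rangle=\sqrt p\,\big\langle\mathbf 1_{p|m}\big\rangle.
\end{equation*}
If $q$ and $p^2q$ both lie in $\mathcal Q$, then deleting $p$ from either gives $pq$, so $r(q)r(p^2q)=4r(pq)^2/p$. Hence $0\leq C(p^2)\leq4/p$, and the squares of primes contribute $\ll\alpha\sum_p(\log p)/p^2\ll L^{-1}$ to \eqref{mean}. Finally $C(p^j)=0$ for $j\geq3$. As $\alpha\log p=\pi c\vartheta u_p$, we arrive at
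\begin{equation*}
\sum_\gamma F(\gamma)=c-\frac2\pi\bigg\langle\sum_{p|m}\sin(\pi c\vartheta u_p)\bigg\rangle+O(L^{-1}).
\end{equation*}
Comparison with \eqref{cover} proves the lemma.\qed

\section{Proof of Lemma \ref{moments}}

The members of $\mathcal Q$ with numerator divisible by $p$ are exactly the fractions $pm/n$ with $m/n\in\mathcal Q$, $p\leq y/m$ and $p\nmid mn$. For these we have $r(pm/n)^2=4r(m/n)^2/p$ and $v_{pm}=v_m-u_p$. So for fixed integers $j,k\geq0$, Lemma \ref{mertens} gives
\begin{align}
\bigg\langle v_m^k\sum_{p|m}u_p^{j+1}\bigg\rangle
&=4\bigg\langle\sum_{\substack{p\leq y/m\\p\nmid mn}}\frac{u_p^{j+1}(v_m-u_p)^k}{p}\bigg\rangle\nonumber\\
&=4\bigg\langle\int_0^{v_m}u^j(v_m-u)^kdu\bigg\rangle+o(1).\label{insert}
\end{align}

Put $\nu_k=\langle v_m^k\rangle$, so that $\nu_0=1$. Since $m$ is square-free, $\sum_{p|m}u_p=1-v_m$. For $k\geq1$, formula \eqref{insert} with $(0,k-1)$ in place of $(j,k)$ is therefore the recurrence
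\begin{equation*}
\nu_{k-1}-\nu_k=\frac4k\,\nu_k+o(1).
\end{equation*}
Thus $\nu_k=\frac{k}{k+4}\nu_{k-1}+o(1)$, and by induction $\nu_k=\binom{k+4}{4}^{-1}+o(1)$. Now \eqref{insert} with $(k-1,0)$ in place of $(j,k)$ gives
\begin{equation*}
\bigg\langle\sum_{p|m}u_p^k\bigg\rangle=\frac4k\,\nu_k+o(1)=\frac4k\binom{k+4}{4}^{-1}+o(1),
\end{equation*}
as required.\qed

\end{document}
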